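\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{The elliptic Schwarz problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hG}{\hat{G}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Galois groups of rigid elliptic difference equations}
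\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rigid symmetric difference equations on an elliptic curve, introduced by
Rains, are the elliptic counterparts of rigid local systems. We study their
Galois groups in every order, without assuming the parameters to be generic.
If such an equation is regular at the eight half-periods, its group is $GL_n$
up to scalars, apart from one symplectic type. For arbitrary rigid equations we
obtain the complete analogue of Schwarz's list. The equations solvable in closed
form either have a finite projective group, or have order $2$, $4$ or $8$ and
come from an explicit first order equation. Finally, for a bounded index of
rigidity, only finitely many nonclassical groups can act on an irreducible
constituent of the solution space.
\end{abstract}

\subjclass[2020]{12H10, 39A06, 33E05, 33E20}
\maketitle

\section{Introduction}\label{se1}

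In 1873, Schwarz \cite{Sch} listed the hypergeometric equations whose solutions
are algebraic. His work rests on Riemann's observation that these equations are
rigid, that is, determined by their local behaviour. Beukers and Heckman
\cite{BH} found the Galois groups of the hypergeometric equations of every
order, and Roques \cite{Ro} studied their $q$-analogues. Katz \cite{Ka} showed
how to construct all rigid local systems. In this larger class the question of
which groups occur is much harder, see \cite{DeR} for the group $G_2$ and
\cite{Be} for finite groups.

Hypergeometric functions also have elliptic analogues \cite{Sp}. These satisfy
systems
\begin{equation}\label{1.1}
Y(z+\eta)=A(z)Y(z),\qquad A(-\eta-z)A(z)=I,
\end{equation}
where $A$ is an $n\times n$ matrix of elliptic functions. The second condition
makes the system \emph{symmetric} under $z\mapsto-z$. Rains \cite{R1},
\cite{R2}, \cite{R3} developed the theory of rigid equations of this form. They
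correspond to $(-2)$-curves on rational surfaces, and their solutions are
represented by multiple integrals of elliptic gamma functions. Schwarz's
question thus has the following counterpart.

\begin{problem}
To determine the Galois groups of the rigid equations \eqref{1.1} and, in
particular, to list those which can be solved in closed form.
\end{problem}

As usual, ``closed form'' means that the identity component of the Galois group
is solvable. The earlier results known to us concern one family, the equations
of the univariate elliptic beta integrals, with \emph{generic} parameters. Rains
and Spiridonov \cite{RS} showed that the generic group of this family contains
$SL_n$, by degenerating to the Jordan--Pochhammer equation. For $n=2$, Arreche,
Dreyfus and Roques \cite{ADR} proved irreducibility and differential
transcendence under a genericity hypothesis, building on the algorithm of
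\cite{DR}.

Our results apply to all rigid equations. The two periods and the step $\eta$
generate a group of rank three, which has eight half-periods.
Theorem~\ref{th4.1} says that a rigid equation which is regular at these points
has group $GL_n$ up to scalars. The only alternative is a symplectic group, and
then the singularities are those of a beta integral whose parameters come in
opposite pairs. Theorem~\ref{th5.2} gives the complete list of rigid equations
solvable in closed form, with no condition at the half-periods.
Theorem~\ref{th6.1} covers the remaining equations, and more generally those
whose index of rigidity is bounded below. It says that their groups are built
from $SL_m$, $Sp_m$ or $SO_m$, with finitely many exceptional factors.

Sections~\ref{se2} and \ref{se3} prepare the proofs. Each singularity gives a
cocharacter of the Galois group, and each half-period gives an element of finite
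order. We use them to write an Euler characteristic for an arbitrary
representation of the group. The local lattices that we need are familiar in the
rational case \cite{vH}, \cite{AB}. The description of a symmetric equation by
two v bundles, and its Euler form, are due to Rains. The idea of applying such
a formula to the constituents of a tensor product goes back to Scott \cite{Sc}
and Katz \cite{Ka}. Theorem~\ref{th6.1} is modelled on the Guralnick--Thompson
conjecture for coverings of bounded genus \cite{GT}, \cite{FM}.

One part of the problem is left open. We do not list the finitely many
exceptional factors in Theorem~\ref{th6.1}, and we do not compute the bound on
their dimension.

\section{Symmetric difference modules}\label{se2}

Fix a lattice $\Pi\subset\C$ and $\eta\notin\mathbb{Q}\Pi$. Let $K$ be the
function field of $E=\C/\Pi$, and let $\cM$ be the field of meromorphic
functions on $\C$. Put
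\[
\Lambda=\Pi+\Z\eta,\qquad \Omega=\tfrac12\Lambda/\Lambda,\qquad
W=\{z\mapsto\pm z+\lambda:\lambda\in\Lambda\}.
\]
The eight elements of $\Omega$ are the \emph{half-periods}. The group $W/\Pi$ is
the free product of the involutions $sf(z)=f(-z)$ and $s'f(z)=f(-\eta-z)$, and
$\sigma=s's$ is the shift by $\eta$. The orbits of $\sigma$ on $E$ are the
elements of $\C/\Lambda$. An orbit in $\Omega$ contains exactly one point fixed
by $s$ or $s'$. The other orbits contain none.

A \emph{difference module} is a finite-dimensional $K$-vector space with a
semilinear bijection $\sigma$. A \emph{symmetric module} is one with a
semilinear action of $W/\Pi$. The system \eqref{1.1} defines the symmetric
module $K^n$, with $\sigma v(z)=A(z)^{-1}v(z+\eta)$ and $sv(z)=v(-z)$. We call a
symmetric module \emph{irreducible} if it is irreducible as a difference module.

Let $M$ be an irreducible symmetric module of rank $n$. We denote by
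$G\subset GL(V)$ its difference Galois group \cite{PS}, by $G^\circ$ the identity
component, and by $H$ the derived group of $G^\circ$. The tensor category
$\langle M\rangle$ of symmetric modules generated by $M$ is the category of
representations of a group $\hG\subset GL(V)$, see \cite{DM}. This group
contains $G$ with index at most two. Both groups are reductive, because $V$ is
irreducible. We identify objects of $\langle M\rangle$ with representations of
$\hG$.

\subsection{Local invariants}
Let $T$ be a difference module, and let $\cT\subset T$ be a vector bundle on $E$
with generic fibre $T$. Write $\cT_z\subset T_z$ for the completions at $z$, and
$t$ for the local coordinate induced from $\C$. Since $\sigma\cT=\cT$ outside a
finite set, the $\C[[t]]$-lattices
\[
L^{\pm}_z=\sigma^j\cT_{z+j\eta}\subset T_z\qquad(\pm j\gg0)
\]
depend neither on $j$ nor on $\cT$. They are functorial, and they commute with
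tensor products and duals. Choose a basis $e_i$ of $L_z^+$ such that the vectors
$t^{-\mu_i}e_i$ form a basis of $L_z^-$. The integers $\mu_i$ depend only on the
orbit $\alpha$ of $z$, and vanish for almost all $\alpha$. We call them the
\emph{exponents} at $\alpha$, and we put
\begin{equation}\label{2.1}
d(T)=\sum_{\alpha\in\C/\Lambda}\ \sum_i|\mu_i(\alpha)|.
\end{equation}
The multiplicity of the exponent $j$ is the dimension of
\[
\gr^jT=(L^+\cap t^jL^-)\big/\big(tL^+\cap t^jL^-+L^+\cap t^{j+1}L^-\big).
\]

Suppose that $T$ is symmetric. The involutions exchange $L^+$ and $L^-$, so the
exponents at $-\alpha$ are the negatives of those at $\alpha$. Let $z$ be the
fixed point in an orbit $\omega\in\Omega$. The corresponding involution
$v\mapsto\bar v$ acts on $T_z$, with $\bar t=-t$. Define $w:\gr^jT\to\gr^{-j}T$
by $w(v)=t^{-j}\bar v$. Then $w^2=(-1)^j$ on $\gr^jT$. We write $\tau_\omega(T)$
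for the trace of $w$, to which only $\gr^0T$ contributes.

\begin{proposition}\label{pr2.1}
There are cocharacters $\mu_\alpha:\C^*\to G^\circ$ and elements
$w_\omega\in\hG$, with $w_\omega^2=\mu_\omega(-1)$, having the following
property. For every $T\in\langle M\rangle$, the weights of $\mu_\alpha$ on $T$
are the exponents at $\alpha$, and $\tr_Tw_\omega=\tau_\omega(T)$.
\end{proposition}

\begin{proof}
The bases $e_i$ show that $T\mapsto\bigoplus_j\gr^jT$ is a tensor functor which
preserves dimensions. It is exact, because $\langle M\rangle$ is semisimple.
Hence it is a fibre functor over $\C$, and any two of these are isomorphic. Its
grading gives $\mu_\alpha$, and its tensor automorphism $w$ gives $w_\omega$.
\end{proof}

\begin{lemma}\label{le2.2}
Let $T$ be a semisimple difference module with $d(T)=0$. Then $T$ is a direct
sum of modules $N$ of rank one. Each $N\otimes_K\cM$ is spanned by an
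eigenvector of $\Lambda$ which generates $L^+_z$ for every $z$.
\end{lemma}

\begin{proof}
The lattices $L_z^+=L_z^-$ define a $\sigma$-stable bundle $\cT$. A line bundle
which is invariant under a translation of infinite order has degree zero. Apply
this to the determinants of $\cT$ and of the first step of its
Harder--Narasimhan filtration. We find that $\cT$ is semistable of degree zero,
so by \cite{At} it contains a line bundle $\mathcal{L}$ of degree zero. Since
$\mathcal L$ is translation invariant, $\sigma$ acts on $\Hom(\mathcal L,\cT)$.
An eigenvector gives a submodule of rank one, and we continue by semisimplicity.

On $\C$, a line bundle of degree zero has a nowhere vanishing section $e$ with
constant multipliers under $\Pi$. If the bundle is $\sigma$-stable, then
$\sigma e/e$ is elliptic and holomorphic, hence constant.
\end{proof}

In particular, for $T\in\langle M\rangle$,
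\begin{equation}\label{2.2}
d(T)>0\quad\text{whenever $H$ acts nontrivially on $T$}.
\end{equation}
Moreover, $d(\End M)=0$ if and only if $G$ is finite modulo scalars. Indeed, a
submodule $N\subset\End M$ of rank one satisfies $M\otimes N\simeq M$, so that
$N^{\otimes n}$ is trivial. The converse follows from Proposition~\ref{pr2.1}.

\section{The index of rigidity}\label{se3}

For a symmetric module $T$, we define
\begin{equation}\label{3.1}
\chi(T)=\frac14\Big(\sum_{\omega\in\Omega}\tau_\omega(T)-d(T)\Big).
\end{equation}
This is additive on direct sums. Let $T^W$ be the space of invariant vectors.

\begin{theorem}\label{th3.1}
We have $\chi(T)\leq\dim_\C T^W+\dim_\C(T^*)^W$. In particular,
$\chi(T)\le2\dim T^{\hG}$ for every representation $T$ of $\hG$.
\end{theorem}

\begin{proof}
Let $\cT$ and $\cT'$ be bundles in $T$, stable under $s$ and $s'$ respectively.
Put $\cH=\cT+\cT'$, and let $\delta$ be the length of $\cH/(\cT\cap\cT')$. We
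first make a good choice of these bundles.

Join each point of $E$ to its images under $s$ and $s'$. An orbit of $W/\Pi$
becomes a line, or a half-line with a loop at its end. Transport the stalks
along it to one point. We get a sequence of lattices indexed by the edges, coming
alternately from $\cT$ and $\cT'$. On a line, the sequence equals $L^+$ far out
on one side and $L^-$ on the other. On a half-line it is eventually $L^+$, if we
transport in the appropriate direction, and the lattice on the loop is stable
under the involution. Every such sequence is obtained by modifying $\cT$ and
$\cT'$ at finitely many points. We take sequences with a single jump: from $L^-$
to $L^+$ on a line, and from $L=L^+\cap L^-$ to $L^+$ on a half-line. Then
\[
2\deg\cH-\deg\cT-\deg\cT'=\delta=\tfrac12d(T).
\]
The images of $tL^+\cap L^-$ and $L^+\cap tL^-$ in $L/tL$ are independent and are
exchanged by the involution. The quotient by their sum is $\gr^0T$. Thus the
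involution has trace $\tau_\omega(T)$ on $L/tL$.

Now consider the natural maps
\[
b_i:H^i(E,\cT)^s\oplus H^i(E,\cT')^{s'}\longrightarrow H^i(E,\cH),\qquad i=0,1.
\]
By the Riemann--Roch and holomorphic Lefschetz formulas, the Euler
characteristic of $H^\bullet(E,\cT)^s$ is $\frac12\deg\cT+\frac14\sum\tau_\omega(T)$,
summed over the four fixed points of $s$. The same holds for $s'$. Therefore
\[
\chi(T)=\operatorname{index}b_0-\operatorname{index}b_1
\leq\dim\ker b_0+\dim\operatorname{coker}b_1.
\]
Clearly $\ker b_0$ embeds in $T^W$. By Serre duality, a linear form on
$\operatorname{coker}b_1$ is given by a section $\psi$ of $\cH^*$ such that
$\psi\,dz$ is anti-invariant under both involutions. As $dz$ is anti-invariant,
$\psi\in(T^*)^W$.
\end{proof}

\begin{definition}
The index of rigidity of an irreducible symmetric module $M$ is
$\rig M=\chi(\End M)$. It is at most $2$. We call $M$ rigid if $\rig M=2$.
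\end{definition}

\begin{remark}\label{re3.3}
Let $M$ be rigid, and let $M'$ have the same exponents and traces. Then
$\chi(\Hom(M,M'))=2$, so $M\simeq M'$ by Theorem~\ref{th3.1}. This is Katz's
argument.

Suppose that all $w_\omega$ are scalar and that, up to common shifts, the
exponents at the singular pairs $\pm\alpha_i$ are $\pm(1^{m_i},0^{n-m_i})$. Then
\[
\rig M=2n^2-\sum_im_i(n-m_i),
\]
which is minus the self-intersection of the divisor class attached to the
equation in \cite{R1}. The elliptic beta integrals have $2n+2$ pairs with
$m_i=1$. Another solution of $\rig M=2$ has $n=4$, six pairs with $m_i=1$ and
three with $m_i=2$.
\end{remark}

\section{Equations which are regular at the half-periods}\label{se4}

We say that $M$ is \emph{regular at the half-periods} if all $w_\omega$ are
scalar. This holds for \eqref{1.1} if $A$ is holomorphic and invertible on
$\frac12\Lambda$ and is scalar at the four fixed points of $s'$. The property is
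unchanged when $M$ is tensored with a symmetric module of rank one.

\begin{theorem}\label{th4.1}
Let $M$ be rigid of rank $n\ge2$ and regular at the half-periods. Then
$\C^*G=GL_n$, or else $n\geq4$ is even and $\C^*G=GSp_n$. In the second case the
exponents at each $\alpha$ are $(k_\alpha,0,\dots,0,-k_\alpha)$ up to a common
shift, where $k_\alpha\geq0$ and $\sum_\alpha k_\alpha=2n+2$.
\end{theorem}

The proof uses a fact about weights. Let $\fh$ be a simple Lie algebra with
Coxeter number $h$, highest root $\theta$ and dominant short root $\theta_s$. In
the simply laced case all roots are regarded as short. Let $T_0$ be the
irreducible representation with highest weight $\theta_s$.

\begin{lemma}\label{le4.2}
Let $\|\cdot\|$ be a seminorm invariant under the Weyl group, with
$\|\theta_s\|>0$. Let $T$ be a nontrivial irreducible representation of the
adjoint group. The mean of $\|\kappa\|$ over the weights of $T$, counted with
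multiplicity, is at least $\frac h{h+1}\|\theta_s\|$. Equality holds for $T_0$.
If it holds for $T$, then every nonzero weight of $T$ is a root of norm
$\|\theta_s\|$.
\end{lemma}

\begin{proof}
The root $\theta_s$ is the least nonzero dominant element of the root lattice.
It therefore lies in the convex hull of the Weyl orbit of every nonzero weight
$\kappa$, and $\|\kappa\|\geq\|\theta_s\|$.

Let $m_\kappa$ denote the multiplicities. A vector of weight zero which is killed
by all simple root vectors is invariant, hence zero. Thus
$m_0\leq\sum_\beta m_\beta$, the sum being over the simple roots. The number of
roots of a given length is $h$ times the number of simple roots of that length
\cite[VI, \S1.11]{Bo}. So the roots have total multiplicity
$h\sum_\beta m_\beta\geq hm_0$. This gives the inequality and the last assertion.
The nonzero weights of $T_0$ are the short roots, with multiplicity one, and its
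$m_0$ is the number of short simple roots. This gives equality for $T_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4.1}]
Let $P$ be the image of $\hG$ in $PGL(V)$. For a representation $T$ of $P$, put
$a(T)=d(T)/\dim T$. By \eqref{3.1},
\[
4\chi(T)=\big(8-a(T)\big)\dim T.
\]
Theorem~\ref{th3.1} shows that
\begin{equation}\label{4.1}
a(T)\geq8\quad\text{if $T$ is irreducible and nontrivial}.
\end{equation}
The trivial summand of $\End V$ already contributes $2$ to $\rig M$. Hence
rigidity means that
\begin{equation}\label{4.2}
a(T)=8\quad\text{for every nontrivial constituent $T$ of $\End V$}.
\end{equation}

A representation with finite image has $a(T)=0$. By \eqref{4.1}, the group $P$
is connected. It is therefore the image of $G$, and it is the adjoint group of
$H$.

Suppose that the Lie algebra $\fh$ of $H$ has two simple factors $\fh_1$ and
$\fh_2$. Then $\fh_1\otimes\fh_2$ is a constituent of $\End V$. The weights of
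$\mu_\alpha$ on $\fh_2$ are symmetric about zero, and zero is a weight on
$\fh_1$. From $|x+y|+|x-y|=2\max(|x|,|y|)$ we get
\[
a(\fh_1\otimes\fh_2)\geq a(\fh_1)+a(\fh_2)/\dim\fh_1>8,
\]
contrary to \eqref{4.2}. So $\fh$ is simple.

Conjugate each $\mu_\alpha$ into a fixed maximal torus of $P$. Let $\|\kappa\|$
be the mean of $\sum_\alpha|\langle v\kappa,\mu_\alpha\rangle|$ as $v$ runs over
the Weyl group. Then $a(T)$ is the mean of $\|\kappa\|$ over the weights of $T$.
By \eqref{4.1} and Lemma~\ref{le4.2}, we have $a(T)\geq a(T_0)\geq8$. Thus
\eqref{4.2} forces equality in the lemma, and all nonzero weights of $\End V$ are
roots of the same norm.

In particular, the sum of the highest weights of $V$ and $V^*$ is a dominant
root. The only dominant roots which are not fundamental weights are
$\varpi_1+\varpi_l$ in type $A_l$ and $2\varpi_1$ in type $C_l$, see the tables
of \cite{Bo}. Hence $H$ is $SL(V)$ or $Sp(V)$.

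In type $C_l$ with $l\geq2$, let $\pm y_1,\dots,\pm y_l$ be the exponents at
$\alpha$, shifted to have sum zero. This orbit contributes the mean of
$|y_i|+|y_j|$, $i\ne j$, to $\|\theta\|$. It contributes the mean of
$\max(|y_i|,|y_j|)$ to $\|\theta_s\|$. Since $\|\theta\|=\|\theta_s\|$, at most
one $y_i$ is nonzero. Finally,
$8(n^2-1)=d(\End V)=4(n-1)\sum_\alpha k_\alpha$.
\end{proof}

\section{Equations solvable in closed form}\label{se5}

\subsection{Induced modules}
The functor $T\mapsto T\otimes_K\cM$ identifies symmetric modules with
finite-dimensional $\cM$-vector spaces carrying a semilinear action of $W$. To
invert it, choose a basis and spread the stalks that it generates from a
fundamental parallelogram by means of $\Pi$. This gives a holomorphic, hence
algebraic, bundle on $E$. From now on we use both descriptions, and we speak of
$W$-modules.

Let $W'\subset W$ be a subgroup of finite index which contains a reflection. Let
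$\Lambda'$ be its group of translations, and put $\Delta=\Lambda/\Lambda'$. After
moving the origin, $W'$ is a group of the same kind as $W$, with period lattice
$\Pi'=\Pi\cap\Lambda'$. We choose its step to be a positive multiple of $\eta$
modulo $\Pi$. The lattices $L^\pm_z$ are then unchanged by restriction to $W'$.

If $T$ is a $W'$-module, the induced $W$-module $\Ind T$ is a direct sum of
translates of $T$, indexed by $\Delta$. The group $\Lambda$ acts on the indices
by translations, and the reflections act by maps $x\mapsto c-x$. The exponents of
$\Ind T$ at $\alpha$ are those of $T$ at the points of $\C/\Lambda'$ above
$\alpha$. The summands fixed by the reflection at $\omega$ correspond to the
half-periods of $\Lambda'$ above $\omega$. Therefore
\begin{equation}\label{5.1}
\chi(\Ind T)=\chi(T).
\end{equation}
We also recall that restriction to $W'$ replaces a Galois group by a subgroup of
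finite index, because $W'$-modules are the modules over the algebra $\Ind\cM$ in
the category of $W$-modules.

\begin{proposition}\label{pr5.1}
Every irreducible symmetric module has the form $M=\Ind M_0$, where the identity
component of the Galois group of $M_0$ acts irreducibly and $\rig M_0\geq\rig M$.
If $G$ is infinite modulo scalars, then $2\Delta=0$ or
$|\Delta|\leq16(2-\rig M)$.
\end{proposition}

\begin{proof}
Suppose that $G^\circ$ is reducible. The $G^\circ$-invariants of $\End V$ form a
submodule of $\End M$ of rank greater than one, with finite Galois group. By
Lemma~\ref{le2.2}, there is a nonscalar $\phi\in\End M\otimes\cM$ on which
$\Lambda$ acts by a character $\zeta$. Since $M$ is irreducible, $\phi$ is
invertible, and every $\Lambda$-invariant endomorphism is a constant.

The divisor of $\det\phi$ is $\Lambda$-invariant, hence empty, so $\det\phi$ is
an exponential. Multiplying $\phi$ by an exponential, we may assume
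$\zeta^n=1$. Then $\zeta\neq1$. Passing to a power of $\phi$ and rescaling, we
may assume that $\zeta$ has prime order $\ell$ and that $\phi^\ell=1$. The product
$(s\phi)\phi$ is constant. So $W$ permutes the $\ell$ eigenspaces of $\phi$, and
$\Lambda$ does so transitively. Thus $M$ is induced from one of them, which is
again irreducible. Repeating this step, we reach $M=\Ind M_0=\bigoplus_xM_x$.

Write $\End M=\bigoplus_{\gamma\in\Delta}T_\gamma$, where
$T_\gamma=\bigoplus_x\Hom(M_x,M_{x+\gamma})$. The reflections send $T_\gamma$ to
$T_{-\gamma}$. For $\gamma=0$, the summand contributes $\rig M_0$ to $\rig M$, by
\eqref{5.1}. For $\gamma$ of order two, it contributes at most zero, by
Theorem~\ref{th3.1}. The remaining summands contribute nothing to the traces.
Hence
\[
\rig M\leq\rig M_0-\frac14\sum_{2\gamma\neq0}d(T_\gamma).
\]
Now $d(T_\gamma)=0$ means that, at each point and for each $x$, all exponents of
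$M_x$ and $M_{x+\gamma}$ are equal. The set of such $\gamma$ is empty or a
subgroup, and it is not all of $\Delta$ when $d(\End M)>0$. Two proper subgroups
leave at least a quarter of a finite group uncovered. So if $2\Delta\neq0$, the
last sum is at least $|\Delta|/4$.
\end{proof}

\subsection{The Schwarz list}
Assume that $2\Delta=0$, so that $|\Delta|\in\{1,2,4,8\}$. Let $\mathcal D$ be the
abelian group with generators $[x]$, $x\in\C/\Lambda'$, and relations
$[x]+[-x]=0$. The group $\Delta$ acts on $\mathcal D$ by translation. Let $|D|$
be the least number of terms in an expression $D=\sum[x_i]$. An expression is
shortest exactly when no two of its points have sum zero.

To a $W'$-module $N$ of rank one we attach
\[
D(N)=\sum_{\{\alpha,-\alpha\}}\mu(\alpha)[\alpha]
+\sum_{\tau_\omega(N)=-1}[\omega]\ \in\mathcal D.
\]
By \eqref{3.1}, we have $\chi(N)=2-\frac12|D(N)|$.

\begin{theorem}\label{th5.2}
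An irreducible symmetric module $M$ of rank $n\geq2$ is rigid with solvable
$G^\circ$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $G$ is finite modulo scalars.
\item[(ii)] $n\in\{2,4,8\}$ and $M=\Ind N$, where $2\Delta=0$, $|\Delta|=n$, $N$
has rank one, and
\[
D(N)=[u]+[v]+D_0,\qquad u+v\neq0,\quad u-v\notin\Delta\setminus\{0\},
\]
with $D_0$ invariant under $\Delta$.
\end{itemize}
Case (i) occurs for every $n$. Case (ii) occurs for all such $W'$, $u$ and $v$.
\end{theorem}

\begin{proof}
In case (i), Lemma~\ref{le2.2} and the normalization used above give a basis of
$\End M\otimes\cM$ on which $\Lambda$ acts by distinct characters $\zeta$ of
finite order. The reflections exchange $\zeta$ and $\zeta^{-1}$. If $\zeta$ has
order two, the trace at $\omega$ on the corresponding line is
$\epsilon\,\zeta(2\omega)$ for a fixed sign $\epsilon$, and these eight numbers
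add up to zero. Only the identity contributes to \eqref{3.1}, so $M$ is rigid.

Next let $M$ be rigid, with $G^\circ$ solvable and $G$ infinite modulo scalars.
Then $G^\circ$ is a torus, and Proposition~\ref{pr5.1} gives $M=\Ind N$ with $N$
of rank one and $2\Delta=0$. For any module of this form, $G^\circ$ is
commutative. With $D=D(N)$, formula \eqref{5.1} gives
$\chi(T_\gamma)=2-\frac12|\gamma D-D|$. So an irreducible $\Ind N$ is rigid if and
only if
\begin{equation}\label{5.2}
|\gamma D-D|=4\quad\text{for all }\gamma\in\Delta\setminus\{0\}.
\end{equation}

To solve \eqref{5.2}, we cut $D$ into layers. Consider the cosets $C$ of $\Delta$
in $\C/\Lambda'$, taking one from each pair $\pm C$. If $C\neq-C$, the layers in
$C$ are the sets $\{\mu\geq j\}$, $j\in\Z$. If $C=-C$ contains no half-period,
they are the sets $\{\mu\geq j\}$, $j\geq1$. If $C$ consists of half-periods, the
only layer is $\{\tau=-1\}$. We discard the layers equal to $\emptyset$ or $C$.
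Up to an invariant element, $D=\sum_S\sum_{x\in S}[x]$, where $S$ runs over the
layers. Furthermore, $|\gamma D-D|$ is the sum of the sizes of the symmetric
differences of $S$ and $S+\gamma$. Summing \eqref{5.2} over $\gamma$, we obtain
\[
\sum_S|S|\,(n-|S|)=2(n-1).
\]
The possible terms are $1$ for $n=2$; $3,4$ for $n=4$; and $7,12,15,16$ for
$n=8$. So there are exactly two layers, each of size $1$ or $n-1$. The layer
$C\setminus\{x\}$ contributes $[-x]$ up to an invariant element. Hence
$D=[u]+[v]+D_0$, and
\[
\gamma D-D=[u+\gamma]+[v+\gamma]+[-u]+[-v].
\]
This has length $4$ exactly when $u+v\ne0$ and $u-v\neq\gamma$, which proves the
equivalence.

We turn to existence, first in case (ii). Let $f\neq0$ be elliptic with periods
$\Pi'$, and let $s,s'$ be the involutions of $W'$. Define $N$ by a generator $e$
with $se=e$ and $s'(fe)=fe$. Then $\sigma e=(f/s'f)\,e$. Counting orders along the
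orbits shows that $D(N)$ is the image of the divisor of $f$. By Abel's theorem,
we obtain in this way every element of $\mathcal D$ with an even number of terms
and with sum zero in $\C/\Lambda'$. The element
$[u]+[v]+\sum_\gamma[x+\gamma]$ has these properties for a suitable $x$. It
remains to see that $\Ind N$ is irreducible. Its summands are permuted
transitively, so it is enough that they be nonisomorphic as difference modules. A
trivial difference module of rank one has two symmetric structures, with $|D|=0$
and $|D|=8$. Thus \eqref{5.2} excludes an isomorphism.

For (i), let $\Lambda$ act on the matrix algebra $M_n(\C)$ through a quotient
$(\Z/n)^2$, by conjugation with the clock and shift matrices. Let $s$ act by the
permutation $i\mapsto-i$ of the basis. The $\Pi$-invariants of
$M_n(\C)\otimes\cM$ form a central simple $K$-algebra $\mathcal A$. By Tsen's
theorem, $\mathcal A^s$ and $\mathcal A^{s'}$ are matrix algebras over their
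centres. So $s$ and $s'$ lift to semilinear involutions of a simple
$\mathcal A$-module $M$, which becomes a symmetric module. Since
$\End M=\mathcal A$ has a finite Galois group and only scalar
$\sigma$-invariants, $M$ is irreducible and satisfies (i).
\end{proof}

\begin{remark}
In the multiplicative coordinate $x$, with nome $p$ and step $q$, a term $[u]$
corresponds to a product $\Gamma(ax^{\pm1})=\Gamma(ax)\Gamma(a/x)$ of elliptic
gamma functions for the group $\Lambda'$. Up to a common scalar factor and a gauge
transformation, examples of (ii) of orders $2$, $4$ and $8$ are given by the
translates of
\[
\Gamma(ax^{\pm1},bx^{\pm1};p,q^2),\quad
\Gamma(ax^{\pm1},bx^{\pm1};p^2,q^2),\quad
\Gamma(ax^{\pm1/2},bx^{\pm1/2};p,q).
\]
\end{remark}

\section{Equations with a bounded index of rigidity}\label{se6}

We now allow arbitrary singularities at the half-periods, and we weaken the
assumption of rigidity.

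\begin{theorem}\label{th6.1}
For every integer $r\leq2$ there is a constant $m_0(r)$ with the following
property. Let $M$ be an irreducible symmetric module with $\rig M\geq r$, such that
$G$ is infinite modulo scalars. Then $V$ is a sum of $k$ irreducible
$G^\circ$-modules of the same dimension $m$, where $k\in\{1,2,4,8\}$ or
$k\leq16(2-r)$. If $m>m_0(r)$, then $H$ acts on each of them as $SL_m$, $Sp_m$ or
$SO_m$.
\end{theorem}

By Proposition~\ref{pr5.1}, it is enough to prove the following statement. Its
constants do not depend on $\Pi$ or $\eta$.

\begin{proposition}\label{pr6.2}
Consider the symmetric modules $M$ for which $H$ is irreducible and different
from $SL(V)$, $Sp(V)$ and $SO(V)$. Then $\rig M\to-\infty$ uniformly as
$n\to\infty$.
\end{proposition}

We need an inequality for expectations.

\begin{lemma}\label{le6.3}
Let $X_1$ and $X_2$ be independent bounded random variables, each of which is a
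difference of two independent, identically distributed variables. Then
\[
\Ex|X_1+X_2|\geq\tfrac7{12}\big(\Ex|X_1|+\Ex|X_2|\big).
\]
\end{lemma}

\begin{proof}
A symmetric variable with characteristic function $\varphi$ has
$\Ex|X|=\frac2\pi\int_0^\infty(1-\varphi(x))x^{-2}dx$. Since
$2\varphi_1\varphi_2\leq\varphi_1^2+\varphi_2^2$, we may assume that
$X_1=Y_1-Y_2$ and $X_2=Y_3-Y_4$, where the $Y_i$ are independent with a common
distribution function $F$. For $y_1\leq\dots\leq y_4$ we have
\[
(y_4+y_3-y_2-y_1)+(y_4+y_2-y_3-y_1)=2(y_4-y_1).
\]
Averaging over the three ways of pairing the $Y_i$, we get
\begin{align*}
\Ex|X_1+X_2|&\geq\tfrac23\,\Ex(\max Y_i-\min Y_i)
=\tfrac23\int\big(1-F^4-(1-F)^4\big)\\
&\geq\tfrac76\int2F(1-F)=\tfrac76\,\Ex|X_1|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr6.2}]
Let $U$ be a projective representation of $G^\circ$ of dimension $m$. Let
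$X_\alpha$ be the difference of two weights of $\mu_\alpha$ on $U$, chosen
independently and uniformly. It takes integer values. For $w\in\hG$ of finite
order acting projectively on $U$, put
\[
f_U(w)=\frac{\tr_{\End U}w}{m^2}\in[0,1],\qquad\text{and let}\qquad
a_U=\sum_\alpha\Ex|X_\alpha|.
\]
If $a_U\neq0$, then $a_U\geq2(m-1)/m^2\geq1/m$. If all of $\hG$ acts projectively
on $U$, and $H$ is irreducible on $U$, then Theorem~\ref{th3.1} gives
\begin{equation}\label{6.1}
4\chi(\End U)=m^2\Big(\sum_\omega f_U(w_\omega)-a_U\Big)\leq8 .
\end{equation}
We distinguish four cases.

\smallskip
\emph{Case 1: $\hG$ is not transitive on the simple factors of $H$.} Then $\hG$
preserves a decomposition $V=V_1\otimes V_2$, with dimensions $2\leq n_1\leq n_2$.
Write $f_i$ and $a_i$ for the data of $V_i$. We have $f_V=f_1f_2$, and
$a_i\geq1/n_i$ by \eqref{2.2}. The variables $X_\alpha$ are symmetric, and those
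of $V_2$ vanish with probability at least $1/n_2$. So
$a_V\geq a_2+a_1/n_2\geq a_2+1/n$. Using $f_V\leq f_2$ and \eqref{6.1} for $V_2$,
we find
\[
4\rig M\leq8n_1^2-n.
\]
This suffices if $n_1<192$. Otherwise we use $f_V\leq(f_1+f_2)/2$ and
Lemma~\ref{le6.3}, which give
\[
\frac{4\rig M}{n^2}\leq\frac8{n_1^2}-\frac{a_1+a_2}{12}\leq-\frac1{24n_1}.
\]

\emph{Case 2: $\hG$ is transitive on $k\geq2$ simple factors.} Write
$V=U_1\otimes\dots\otimes U_k$ with $\dim U_i=m$. Let $\bar a$ be the mean of the
numbers $a_i=a_{U_i}$. By \eqref{2.2}, some $a_i$ is at least $1/m$. Hence
$a_V\geq1/m$ and $\bar a\geq1/(km)$.

Each $w_\omega$ permutes the factors by an involution. If it moves $j$ of them,
then $f_V(w_\omega)\leq m^{-j}$. Theorem~\ref{th3.1}, applied to the permutation
representation $\C^k$, shows that it fixes at most $8$ factors. So for $k\geq13$,
\[
\frac{4\rig M}{n^2}\leq\frac8{m^5}-\frac1m\leq-\frac1{2m}.
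\]
For $k\leq12$, we apply Theorem~\ref{th3.1} to $\bigoplus_i\End U_i$. The sum of
$f_{U_i}(w_\omega)$ over the pairs for which $w_\omega$ fixes $i$ is then at most
$k\bar a+8/m^2$. If $w_\omega$ fixes every factor, $f_V(w_\omega)$ is at most the
mean of the $f_{U_i}(w_\omega)$. If not, it is at most $m^{-2}$. Thus
$\sum_\omega f_V(w_\omega)\leq\bar a+12/m^2$. On the other hand,
Lemma~\ref{le6.3} gives $a_V\geq\frac7{12}(a_i+a_j)$ for all $i\neq j$, so that
$a_V\geq\frac76\bar a$. Therefore
\[
\frac{4\rig M}{n^2}\leq\frac{12}{m^2}-\frac1{72m},
\]
and $m\to\infty$ with $n$.

\smallskip
\emph{Case 3: $\fh$ is simple of bounded rank.} We may fix $\fh$. The highest
weight $\lambda$ of $V$ tends to infinity. By \eqref{2.2}, some $\mu_\alpha$ has a
nonzero projection $\mu$ to the coweight lattice of $\fh$. The Casimir operator
gives
\[
\Ex X_\alpha^2=\frac{2|\mu|^2(\lambda,\lambda+2\rho)}{\dim\fh},
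\]
while $|X_\alpha|\leq2|\lambda||\mu|$. Hence
$a_V\geq|\lambda||\mu|/\dim\fh\to\infty$. We conclude from
$4\rig M\leq n^2(8-a_V)$.

\smallskip
\emph{Case 4: $\fh=\mathfrak{sl}(U)$, $\mathfrak{so}(U)$ or $\mathfrak{sp}(U)$,
with $m=\dim U$ large.} We show that $\rig M\leq2-cm^3$ for an absolute constant
$c>0$. The space $\Sym^2\fh$ is the sum of a summand of $\End U$ and of two
irreducible representations $T_1$, $T_2$. Each $T_i$ is stable under all
automorphisms of $\fh$. It is obtained by removing a summand of $\End U$, possibly
zero, from the tensor space $S_i$ in the table
\[
\begin{array}{c|ccc}
&\mathfrak{sl}(U)&\mathfrak{so}(U)&\mathfrak{sp}(U)\\ \hline
S_1&\End\Sym^2U&S_{(2,2)}U&\Sym^4U\\
S_2&\End\bigwedge^2U&\bigwedge^4U&S_{(2,2)}U
\end{array}
\]
where $S_{(2,2)}$ is a Schur functor.

We claim that the product map $\Sym^2\fh\to\End V$ is nonzero on $T_1$ or $T_2$.
If not, it kills every weight which does not occur in $\End U$. So the root
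vectors satisfy $e_\theta^2=0$ on $V$, and $e_\beta e_\gamma=0$ whenever the
roots $\beta,\gamma$ involve four distinct coordinates. The second relation
prevents $\langle\lambda,\beta^\vee\rangle$ and $\langle\lambda,\gamma^\vee\rangle$
from both being nonzero. So all coordinates of $\lambda$ but one are equal, in
type $A$, or are zero, in the other types. The first relation gives
$\langle\lambda,\theta^\vee\rangle=1$. Thus $V$ is $U$ or $U^*$, which is
excluded. Hence $\End V$ contains $T=T_1$ or $T=T_2$, and Theorem~\ref{th3.1}
gives $\rig M\leq2+\chi(T)$.

Put $a=a_U\geq1/m$. Put $f_\omega=f_U(w_\omega)$, except that $f_\omega=0$ if
$w_\omega$ is an outer automorphism of $\mathfrak{sl}(U)$. Let
$F=\sum f_\omega$. We have
\[
\frac{\tr_\fh w_\omega}{\dim\fh}=f_\omega+O(1/m),\qquad
\frac{d(\fh)}{\dim\fh}=\big(1+O(1/m)\big)a.
\]
So $\chi(\fh)\leq0$ gives
\begin{equation}\label{6.2}
F\leq\big(1+O(1/m)\big)a+O(1/m).
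\end{equation}
Expanding the character of $S_i$ in power sums, we obtain
\[
\frac{|\tr_Tw_\omega|}{\dim T}\leq f_\omega^2+O\Big(\frac{f_\omega}m+\frac1{m^2}\Big).
\]
This also holds for an outer automorphism of $\mathfrak{sl}(U)$, which exchanges
the two tensor factors of $S_i$ and so has trace $O(m^2)$. If $a\geq m^{-1/2}$,
then $\sum f_\omega^2\leq F\leq(1+o(1))a$ by \eqref{6.2}. If $a<m^{-1/2}$, then
$F=O(a)$ and $\sum f_\omega^2\leq F^2=o(a)$. In both cases
\begin{equation}\label{6.3}
\sum_\omega\tr_Tw_\omega\leq\big(1+o(1)\big)\,a\dim T .
\end{equation}

Finally, write $\dim T=\kappa m^4+O(m^3)$, and let $y_1,\dots,y_m$ be the weights
of $\mu_\alpha$ on $U$, with sum zero. Each ordered quadruple of distinct indices
contributes the weight $y_i+y_j-y_k-y_l$ to the tensor space, with average
multiplicity $\kappa$. In the orthogonal and symplectic cases all four signs are
positive, which makes no difference to the expectations because the $y_i$ are
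symmetric about zero. By the triangle inequality, the quadruples with a repeated
index have total absolute weight $O(m^3)\,\Ex|X_\alpha|$. The removed summand of
$\End U$ accounts for at most $m^2a$. Hence Lemma~\ref{le6.3} gives
\[
d(T)\geq\big(\tfrac76-O(1/m)\big)\,a\dim T.
\]
With \eqref{6.3}, this yields $4\chi(T)\leq-\big(\frac16-o(1)\big)a\dim T$. Since
$a\geq1/m$, the required bound follows.
\end{proof}

\end{document}
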